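\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\wdt}{wdt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\col}{col}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}

\title{Perfect phylogenies via the Minimum Uncovering Branching problem: the limits of approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Minimum Uncovering Branching problem, a family of $n$ finite sets is to be arranged in a forest ordered by inclusion so that the sets have, in total, as few elements as possible outside their children. The problem is equivalent to splitting mixed tumor samples into the fewest rows that admit a perfect phylogeny. It was known to be \textsf{APX}-hard and to be approximable within the height $h$ and within the width $k$ of the inclusion order. The existence of a constant-factor approximation was open.

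We show that there is none unless $\mathsf P=\mathsf{NP}$: for every $h\ge2$, the approximation threshold on instances of height $h$ is exactly $1+(h-1)/\ee$. For general instances we determine the approximability up to a factor $O(\log\log n)$. For every $\eps>0$ we give a randomized polynomial-time $(1+\eps\log k)$-approximation algorithm, and in quasi-polynomial time we achieve ratio $O(\log n/(\log\log n)^{1/3})$. Conversely, ratio $o(\log n/\log\log n)$ cannot be achieved even in quasi-polynomial time, unless every problem in \textsf{NP} has subexponential algorithms.

\bigskip
\noindent{\bf Keywords:} perfect phylogeny, branching, partially ordered set, approximation algorithm, hardness of approximation

\bigskip
\noindent{\bf MSC (2020):} 68W25, 68Q17, 05C85, 06A07, 92D10
\end{abstract}

\section{Introduction}

We study how well the \textsc{Minimum Uncovering Branching} (MUB) problem of Hujdurovi\'c, Husi\'c, Milani\v c, Rizzi, and Tomescu~\cite{HHMRT} can be approximated. An instance is a binary matrix whose $n$ columns are read as sets of rows. Each set may choose a proper superset as its parent, and each set pays for those of its rows that lie in none of its children. The goal is to minimize the total payment. Formal definitions are given in Section~\ref{sec:prelim}.

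\subsection*{Motivation: unmixing tumor samples}

A sequenced tumor sample usually contains cells of several clones. For this reason the matrix recording which mutations occur in which samples need not fit a perfect phylogeny, even if the clones do. Hajirasouliha and Raphael~\cite{HR} proposed to write each row as a bitwise OR of new rows, so that the new rows fit a perfect phylogeny and are as few as possible. This led to the \textsc{Minimum Conflict-free Row Split} problem~\cite{HKMRT}, on which the reconstruction method MIPUP~\cite{MIPUP} is based. Row splits and branchings can be converted into each other in polynomial time without increasing the objective value~\cite[Theorem~2.1]{HHMRT}. All our results therefore hold for the row split problem as well.

\subsection*{State of the art}

The problem was shown to be \textsf{NP}-hard in~\cite{HKMRT}, and \textsf{APX}-hard on instances of height $2$ in~\cite{HHMRT}. The latter paper also gives approximation algorithms with ratios $h$ and $k$, where $h$ is the height and $k$ the width of the inclusion order. Both ratios can be polynomial in $n$, and we know of no better published guarantee. Later work concerned exact algorithms. Sheu and Wang~\cite{SW} gave a fixed-parameter algorithm in terms of the solution cost. Baghirova, Galby, and Milani\v c~\cite{BGM} solved instances of bounded width in polynomial time, and asked whether the general problem has a constant-factor approximation algorithm.

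\subsection*{Our results}

We answer this question in the negative and show that the right ratio is close to $\log n$.

\begin{enumerate}
\item On instances of height $h\ge2$, ratio $1+(h-1)/\ee$ is achievable in polynomial time and every smaller constant ratio is \textsf{NP}-hard (Theorem~\ref{thm:height}).
\item For every fixed $\eps>0$, ratio $1+\eps\log k$ is achievable in randomized polynomial time. Ratio $O(\log n/(\log\log n)^{1/3})$ is achievable in randomized quasi-polynomial time (Corollary~\ref{cor:alg}).
\item A quasi-polynomial-time algorithm with ratio $o(\log n/\log\log n)$ would solve every problem in \textsf{NP} in time $2^{O(N^\eps)}$ for every $\eps>0$, where $N$ is the input length. A polynomial-time algorithm with ratio $o(\log n/\log\log\log n)$ would solve \textsc{3Sat} in time $2^{O(N/\log^AN)}$ for every constant $A$ (Corollary~\ref{cor:hard}).
\end{enumerate}

Thus, if \textsf{NP} has no randomized subexponential algorithms, the best quasi-polynomial-time ratio is $\log n/(\log\log n)^{\Theta(1)}$. The second result also shows that MUB, unlike \textsc{Set Cover}~\cite{Feige}, has no threshold of the form $c\log n$ with $c>0$. We do not determine the exact order of the best ratio on general instances. None of our statements assumes the Exponential Time Hypothesis (see~\cite{SH} on its current standing).

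Several ingredients come from earlier work. The rounding in Section~\ref{sec:height} is the usual $1-1/\ee$ rounding for coverage and allocation problems, as in~\cite{DS}. The matching hardness proof uses the partition systems of Feige~\cite{Feige}, shifted copies of one instance as in the hardness of submodular welfare~\cite{FV} (see also~\cite{KLMM}), and a product in the spirit of~\cite{BS}. The main algorithm uses an $\eps$-net type union bound~\cite{HW} and a variant of Fulkerson's bipartite graph for chain partitions~\cite{Fulkerson}. Grouping variables into blocks, as in Lemma~\ref{lem:words}, is standard in parameterized inapproximability~\cite{CCK}.

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} contains definitions and two simple lemmas. Section~\ref{sec:height} treats instances of bounded height. The algorithm for general instances is given in Section~\ref{sec:alg} and the lower bounds in Section~\ref{sec:hard}. Section~\ref{sec:conclusion} lists open problems.

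\section{Preliminaries}\label{sec:prelim}

We write $[t]=\{1,\dots,t\}$. Logarithms are binary, and $\log^{(i)}$ is the $i$-fold iterated logarithm. The approximation ratio of a randomized algorithm refers to its expected cost.

Let $M\in\{0,1\}^{m\times n}$, and let $V$ be the family of the nonempty supports of its columns. The \emph{height} of $V$ is the largest number of sets in a chain under inclusion. The \emph{width} $\wdt(V)$ is the largest number of sets in an antichain. By Dilworth's theorem, $V$ can be partitioned into $\wdt(V)$ chains in polynomial time~\cite{Fulkerson}.

A \emph{branching} $B$ assigns to some of the sets $u\in V$ a \emph{parent} $v\in V$ with $u\subsetneq v$. A pair $(r,v)$ with $r\in v$ is \emph{uncovered} if no child of $v$ contains $r$. We write $\cost(B)$ for the number of uncovered pairs and $\beta(V)$, or just $\beta$, for the minimum cost of a branching.

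\medskip
\noindent\rule[0.5ex]{\linewidth}{1pt}
{\sc Minimum Uncovering Branching (MUB):}\\
\emph{Input:}\quad A binary matrix with family of supports $V$.\\
\emph{Task:}\quad Find a branching of $V$ of minimum cost.\\
\noindent\rule[0.5ex]{\linewidth}{1pt}

For a row $r$, let $V_r=\{v\in V: r\in v\}$. We use the following known results.

\begin{theorem}[\cite{HR,BGM}]\label{thm:known}
Every antichain $A\subseteq V$ satisfies $\sum_{v\in A}|v|\le\sum_r\wdt(V_r)\le\beta(V)$. If $\wdt(V)=k$, an optimal branching can be found in time $m^{O(1)}n^{O(k^2)}$.
\end{theorem}

A \emph{labelled forest} is a rooted forest whose nodes are labelled by members of $V$ so that the label of a child is contained in that of its parent. Labels may repeat. Its cost is defined as for branchings. The cost of a tree is at least the size of its root label, and cutting an arc increases the cost by at most the size of the child's label.

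\begin{lemma}\label{lem:forest}
Deleting a node of a labelled forest and passing its children to its parent, if it has one, does not increase the cost. Hence a labelled forest in which every member of $V'\subseteq V$ occurs can be turned into a branching of $V'$ of no greater cost. In particular, $\beta(V')\le\beta(V)$.
\end{lemma}

\begin{proof}
Every row that becomes uncovered in the parent was uncovered in the deleted node. For the second assertion, delete all nodes except one for each member of $V'$.
\end{proof}

In the hardness proofs it is convenient to specify the order and the sets separately. A \emph{measured poset} is a finite poset $P$ with sets $S(p)\subseteq\Omega$, $p\in P$, such that $p<p'$ implies $S(p)\subseteq S(p')$. Let $\mu$ be the uniform probability measure on the finite set $\Omega$, and write $\mu(p)=\mu(S(p))$. In a branching of $P$, the parent of an element must be larger in $P$. The cost is the sum, over $p\in P$, of the measure of the part of $S(p)$ that is not covered by the sets of the children of $p$.

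\begin{lemma}\label{lem:realize}
From a measured poset one can compute in polynomial time a matrix with $|P|$ columns whose inclusion order is isomorphic to $P$, such that a branching of cost $c$ in $P$ has between $c\Lambda$ and $(c+1/|P|)\Lambda$ uncovered pairs, where $\Lambda=|\Omega||P|^3$.
\end{lemma}

\begin{proof}
Take $|P|^3$ rows for each point of $\Omega$ and one further row $r_p$ for each $p\in P$. Column $p$ contains the rows of the points of $S(p)$ and the rows $r_u$ with $u\le p$. Then column $u$ is contained in column $p$ if and only if $u\le p$. The further rows contribute at most $|P|^2$ uncovered pairs.
\end{proof}

\section{Instances of bounded height}\label{sec:height}

\subsection{A rounding algorithm}

\begin{proposition}\label{prop:height}
On instances of height $h$, a branching of cost at most $(1+(h-1)/\ee)\beta$ can be found in deterministic polynomial time.
\end{proposition}

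\begin{proof}
Consider the linear program with variables $x_{uv}\ge0$ for $u\subsetneq v$ and $z_{r,v}\in[0,1]$ for $r\in v$. It minimizes $\sum z_{r,v}$ subject to
\[
\sum_v x_{uv}\le1\qquad\text{and}\qquad z_{r,v}+\sum_{u:\,r\in u\subsetneq v}x_{uv}\ge1 .
\]
Its optimum is at most $\beta$. Let each $u$ independently choose parent $v$ with probability $x_{uv}$. By convexity, $(r,v)$ is uncovered with probability at most $\exp(z_{r,v}-1)\le 1/\ee+(1-1/\ee)z_{r,v}$. The family $V$ is a union of $h$ antichains, so $\sum_v|v|\le h\beta$ by Theorem~\ref{thm:known}. The expected cost is therefore at most $h\beta/\ee+(1-1/\ee)\beta$. The method of conditional expectations removes the randomness.
\end{proof}

\subsection{A matching lower bound}

A \emph{label cover} instance consists of a biregular bipartite graph with sides $X,Y$ and a map $\pi_{ab}:\Sigma\to\Z_q$ for every edge $ab$ with $a\in X$, $b\in Y$. Labellings $\sigma:X\to\Sigma$ and $\tau:Y\to\Z_q$ satisfy $ab$ if $\pi_{ab}(\sigma(a))=\tau(b)$. For every $\delta>0$ it is \textsf{NP}-hard to distinguish instances in which all edges can be satisfied from instances in which at most a $\delta$ fraction can, even if the degrees, $|\Sigma|$ and $q$ are bounded in terms of $\delta$~\cite{Raz,Feige}.

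We first build a gadget of height two. Since every set of an instance has to be paid for, it is essential that the solution in the yes case uses all of them. This is the purpose of the shifts in the proof.

\begin{lemma}\label{lem:gadget}
For every $\eps\in(0,1)$ there is a polynomial-time reduction from an \textsf{NP}-hard problem to measured posets of the following form. The elements are \emph{tops}, whose set is $\Omega$, and \emph{items}, whose measures add up to the number of tops. Every strict relation is between an item and a top above it.
\begin{itemize}
\item In the yes case, there is a branching in which every item has a parent and the sets of the children of every top partition $\Omega$.
\item In the no case, every multiset of items below a common top, of total measure $c$, leaves measure at least $\ee^{-c}-\eps$ uncovered.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c^*=\ln(1/\eps)$. Choose an integer $D$ such that $(1-1/D)^{Dc}\ge\ee^{-c}-\eps/3$ for $0\le c\le c^*$. Then choose $\ell\ge3Dc^*/\eps$ and $\delta\le\eps/(3D^2\ell^2)$, and take a label cover instance for this $\delta$.

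Color $Y$ with a constant number $\chi$ of colors so that the neighbors of each $a\in X$ have distinct colors. For $a\in X$ and $\sigma\in\Sigma$, let $y_{a,\sigma}\in\Z_q^\chi$ have entry $\pi_{ab}(\sigma)$ in position $\col(b)$ for each neighbor $b$ of $a$, and zeros elsewhere. The points of $\Omega$ are the tuples $(b,a_1,\dots,a_D,g)$, where $b\in Y$, each $a_i$ is a neighbor of $b$, and $g:\Z_q\to[D]$. The tops are the vectors $z\in\Z_q^\chi$. The items are the pairs $(a,t)\in X\times\Z_q^\chi$, with
\[
S(a,t)=\{(b,a_1,\dots,a_D,g):\ a_i=a\text{ for }i=g(t_{\col(b)})\}.
\]
Put $(a,t)<z$ if $t=z+y_{a,\sigma}$ for some $\sigma$. By biregularity every item has measure $1/|X|$, so the measures add up as required.

Suppose that $\sigma,\tau$ satisfy all edges. Give $(a,t)$ the parent $t-y_{a,\sigma(a)}$. Every top $z$ then has one child for each $a\in X$. The point $(b,a_1,\dots,a_D,g)$ lies in exactly one of them, namely in the one for $a_i$ with $i=g(z_{\col(b)}+\tau(b))$.

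In the no case, consider a multiset of items below $z$. We may assume that $c\le c^*$. Write each of its items as $(a,z+y_{a,\sigma})$. Let $n_a$ be the number of items with first coordinate $a$, and let $L_a$ be the set of their labels $\sigma$. The average of $n_a$ is $c$. Call $(b,a_1,\dots,a_D)$ \emph{bad} if some $n_{a_i}$ exceeds $\ell$, or if $\pi_{a_ib}(L_{a_i})$ meets $\pi_{a_jb}(L_{a_j})$ for some $i\ne j$.

The first event has probability at most $Dc/\ell$. For fixed $i\neq j$, let $p$ be the probability that the two projections meet and $n_{a_i},n_{a_j}\le\ell$. Label each $a$ by a random member of $L_a$. Independently, label each $b$ by the projection of a random member of $L_{a'}$, where $a'$ is a random neighbor of $b$. (Use arbitrary labels for empty lists.) This satisfies an expected fraction of at least $p/\ell^2$ of the edges, so $p\le\ell^2\delta$. Hence a tuple is bad with probability at most $2\eps/3$.

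A point is covered exactly when $g(z_{\col(b)}+\pi_{a_ib}(\sigma))=i$ for some $i$ and some $\sigma\in L_{a_i}$. If the tuple is not bad, the arguments of $g$ for different $i$ are different. A random $g$ then leaves the point uncovered with probability at least $(1-1/D)^{n_{a_1}+\dots+n_{a_D}}$. By Jensen's inequality, the uncovered measure is at least $(1-1/D)^{Dc}-2\eps/3\ge\ee^{-c}-\eps$.
\end{proof}

\begin{theorem}\label{thm:height}
For every $h\ge2$ and $\eps>0$, MUB on instances of height $h$ can be approximated within $1+(h-1)/\ee$ in polynomial time, and is \textsf{NP}-hard to approximate within $1+(h-1)/\ee-\eps$. In particular, MUB has no constant-factor approximation algorithm unless $\mathsf P=\mathsf{NP}$.
\end{theorem}

\begin{proof}
The algorithm is that of Proposition~\ref{prop:height}. Apply Lemma~\ref{lem:gadget} with a small $\eps'>0$. For $0\le j\le h-1$, let $P_j$ be the set of $(h-1)$-tuples consisting of $j$ items followed by $h-1-j$ tops. Order $P=\bigcup_jP_j$ coordinatewise, and give each tuple the product of the sets of its coordinates. The height of $P$ is $h$. Every $P_j$ has the same total measure $w$, the $(h-1)$-st power of the number of tops.

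In the yes case, obtain the parent of an element of $P_j$, $j\ge1$, by replacing its $j$-th coordinate with its parent in the gadget. Every element outside $P_{h-1}$ is then partitioned by its children, and the cost is $w$.

In the no case, take any branching and any $p\in P_{j-1}$ with $j\le h-1$. Let $c_p\mu(p)$ be the total measure of the children of $p$. The $j$-th coordinate of every child, whichever $P_{j'}$ it belongs to, is an item below the $j$-th coordinate of $p$. Fix all coordinates but the $j$-th of a random point of $S(p)$. The children compatible with the fixed coordinates give a multiset of items below a common top, of expected total measure $c_p$. By Lemma~\ref{lem:gadget} and Jensen's inequality, $p$ costs at least $(\ee^{-c_p}-\eps')\mu(p)$.

Summing over $p\notin P_{h-1}$, we have $\sum\mu(p)=(h-1)w$. Also $\sum c_p\mu(p)\le(h-1)w$, because no element of $P_0$ is a child. A second application of Jensen's inequality shows that these elements cost at least $(h-1)(1/\ee-\eps')w$. The elements of $P_{h-1}$ cost $w$. Lemma~\ref{lem:realize} completes the proof.
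\end{proof}

\section{Approximation below the logarithm}\label{sec:alg}

The $j$-th \emph{layer} consists of the sets $v$ with $2^j\le|v|<2^{j+1}$. A chain costs the size of its largest set. So, by Theorem~\ref{thm:known}, a minimum chain partition of one layer costs at most $2\beta$, and treating the layers separately gives a logarithmic ratio. To do better, we handle $\lambda^3$ layers at a time, at cost $O(\lambda^2)\beta$.

Let us describe the idea informally. Within a bounded number of layers, a tree of a good solution branches a bounded number of times, but it may contain arbitrarily long chains. We record only the ends of these chains, which gives a \emph{skeleton} of bounded size, and we sample skeletons from a linear program. We then insert the sets of each layer between the sampled ends by a bipartite matching. What the matching misses is governed by antichains, and a union bound shows that it is little.

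Fix an integer $\lambda\ge2$, and put $L=\lambda^3$ and $R=2^{\lambda+1}$. Until Theorem~\ref{thm:alg}, we assume that $V$ is contained in $L$ consecutive layers.

\subsection{Skeletons}

Consider a rooted tree $T$ with ordered children in which every node $f$ carries two members $b_f\subseteq a_f$ of $V$ from the same layer, called the layer of $f$. Every child $g$ of $f$ satisfies $a_g\subsetneq a_f$ and is marked as a \emph{lower} or a \emph{side} child. Lower children must satisfy $a_g\subsetneq b_f$.

We define the set $O_f\subseteq a_f$ of rows \emph{owned} by $f$. The root $f$ owns all of $a_f$. A child $g$ of $f$ owns the rows of $O_f\cap a_g$ that lie in no $a_{g'}$ for an earlier sibling $g'$ and that, if $g$ is a side child, do not lie in $b_f$. The owners of any row thus form a path starting at the root. Put $S_f=O_f\cap b_f$. We call $T$ a \emph{skeleton} if
\begin{itemize}
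\item[(S1)] $|S_f|\ge|b_f|/2$ for every node $f$, and
\item[(S2)] every path from the root to a leaf has at most $R$ nodes in each layer.
\end{itemize}
Different leaves own disjoint sets, so by (S1) there are at most $2^{L+1}$ leaves. By (S2) there are $2^{O(L)}$ nodes. All skeletons can therefore be listed in time $m^{O(1)}n^{2^{O(L)}}$.

Let $c(T)$ be the cost of $T$ as a labelled forest with labels $a_f$. Let $p_f$ be the sum of $|a_g|$ over the side children $g$ of $f$, and let $p(T)=\sum_fp_f$.

\begin{lemma}\label{lem:structure}
There are skeletons with $\sum c(T)\le3\beta$ and $\sum p(T)\le\lambda^2\beta$, and for each of their nodes $f$ a chain with largest set $a_f$ and smallest set $b_f$, such that these chains partition $V$.
\end{lemma}

\begin{proof}
Let $B$ be an optimal branching, and order the children of each set by nonincreasing size. We prune $B$ from the top down while defining sets $O(v)\subseteq v$ with $|O(v)|\ge|v|/2$. For a root, let $O(v)=v$. Process the children $u$ of $v$ in order. Let $O^*(u)$ consist of the rows of $O(v)\cap u$ that lie in no earlier child that was kept. If $|O^*(u)|\ge|u|/2$, keep the arc and set $O(u)=O^*(u)$. Otherwise cut it and set $O(u)=u$. Let $B'$ be the resulting branching.

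Call $(r,u)$ \emph{lost} if the arc above $u$ was cut and $r\in u\setminus O^*(u)$. From a lost pair, walk down in $B$, always moving to the first child that contains $r$, until an uncovered pair is reached. Since $r\in O(u)$, every set $u'$ entered has $r\in O^*(u')\subseteq O(u')$, so $(r,u')$ is not lost. Two walks for the same row cannot meet, as one of them would enter the start of the other. Hence there are at most $\beta$ lost pairs. Each cut set $u$ has at least $|u|/2$ of them, so $\cost(B')\le3\beta$.

Call a child $u$ of $v$ \emph{tiny} if $|u|<2^{-\lambda}|v|$. The sets containing a row $r$ are covered by the upward paths of $B$ that start at the uncovered pairs of $r$. Each such path contains at most $L/\lambda$ tiny children. So the tiny children have total size at most $\lambda^2\beta$.

In $B'$, join $v$ to its child $u$ if $u$ is the only non-tiny child of $v$ and lies in the same layer. This partitions $V$ into chains. The chains are the nodes $f$ of our trees, with $a_f$ and $b_f$ their largest and smallest sets. The chains attached to $b_f$ are the lower children of $f$. The chains attached to other members of $f$ are its side children, and their largest sets are tiny. This gives the bound on $\sum p(T)$. The bound on $\sum c(T)$ follows from Lemma~\ref{lem:forest}, by deleting all but the largest set of every chain.

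List the lower children first and then the side children, starting with those attached lowest. Chains attached to the same set keep their order. Along a chain $f$ each set is the first kept child of the previous one, so $O(v)=O(a_f)\cap v$ for all its members $v$. If $g$ is attached to $v\neq b_f$, then $O(a_g)$ avoids the next member of the chain. That member contains $b_f$ and everything attached below $v$. It follows by induction that $O(a_f)\subseteq O_f$ for all $f$. Hence $S_f\supseteq O(b_f)$, which gives (S1).

Finally, suppose that a child $g$ lies in the layer of $f$. Then $a_g$ is not tiny, so $g$ is a lower child and $b_f$ has at least two non-tiny children in $B'$. The second has at least $|b_f|/R$ rows outside the first, which is the largest. Thus $|a_g|\le(1-1/R)|b_f|$. Since $(1-1/R)^R<1/2$, condition (S2) holds.
\end{proof}

\subsection{Sampling and insertion}

We solve the following linear program. It has a variable $x_T\ge0$ for each skeleton $T$. For each node $f$ of $T$, it has a flow of value $x_f:=x_T$ that descends from $a_f$ to $b_f$ along proper inclusions. Every $v\in V$ must be visited by at least one unit of flow in total, where a flow also visits its ends. The objective is to minimize $\sum_Tx_T(\lambda^2c(T)+p(T))$. By Lemma~\ref{lem:structure}, an optimal solution satisfies
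\begin{equation}\label{eq:lp}
\sum_Tx_Tc(T)\le4\beta,\qquad\sum_Tx_Tp(T)\le4\lambda^2\beta .
\end{equation}

Let $A$ be an antichain within one layer. A node $f$ of that layer \emph{crosses} $A$ if $a_f$ contains a member of $A$ and $b_f$ is contained in a member of $A$. A chain meets $A$ at most once, so
\begin{equation}\label{eq:cross}
\sum_{f\text{ crosses }A}x_f\ge|A| .
\end{equation}

Let $C=c_0\lambda^2$ for a sufficiently large absolute constant $c_0$, and let $\theta=8/C\le1$. Independently for every $T$, take $\lfloor Cx_T\rfloor$ or $\lceil Cx_T\rceil$ copies of $T$, so that the expected number is $Cx_T$. Let $N(A)$ be the number of sampled nodes that cross $A$. The \emph{deficiency} of layer $j$ is
\[
d_j=\max_A\,\bigl(|A|-\theta N(A)\bigr),
\]
where $A$ ranges over the antichains of that layer, including the empty one.

\begin{lemma}\label{lem:deficiency}
Every layer $j$ satisfies $\Ex[2^{j+1}d_j]\le24\beta/\lambda$.
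\end{lemma}

\begin{proof}
One skeleton can have many nodes crossing $A$, so we first consider one row at a time. Fix a row $r$. Let $Q$ be the family of sets of the layer that contain $r$. Assume that $Q\neq\emptyset$, and let $k_r=\wdt(Q)$. Let $E$ be the set of skeleton nodes $f$ of the layer with $r\in S_f$, so that $a_f,b_f\in Q$. Let $\rho_r$ be the sum of $x_T$ over the skeletons whose root owns $r$.

By (S2), a skeleton has at most $R$ nodes in $E$. At most one of them crosses a given antichain. Indeed, they lie on a path, and if $f$ is above $g$ then the path leaves $f$ through a lower child, because $r\in b_f$. Hence $a_g\subsetneq b_f$, and $f$ and $g$ cannot both cross.

Let $x_r(A)$ be the sum of $x_f$ over the nodes $f\in E$ that cross $A$. Let $N_r(A)$ be the number of sampled copies of these nodes. Put
\[
Z_r=\max_A\bigl(4x_r(A)-\theta N_r(A)\bigr),\qquad \kappa=\frac{k_r+\rho_r/L}{\lambda}.
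\]
We have just seen that $Z_r\le4\rho_r$. We claim that $\Ex Z_r\le16\kappa$.

Each $f\in E$ places mass $x_f$ on $a_f$ and mass $x_f$ on $b_f$. The total mass is at most $2R\rho_r$. Partition $Q$ into $k_r$ chains. The members of $Q$ that contain a member of $A$ form a top segment of each chain. Replace this segment by the shortest top segment of mass at least $i\kappa/k_r$, where the integer $i\geq 0$ is largest subject to the segment not growing. Let $U$ be the union of the new segments. At most $\kappa$ mass has been removed.

The set $U$ is determined by $k_r$ nonnegative integers whose sum is at most $2R\rho_rk_r/\kappa\le2RL\lambda k_r$. So there are at most $(\ee(1+2RL\lambda))^{k_r}=2^{O(\lambda k_r)}$ possibilities for it. Treat the members of $Q$ contained in a member of $A$ symmetrically, obtaining a set $D$. As $A$ varies, only $2^{O(\lambda k_r)}$ pairs $(U,D)$ arise.

For such a pair, consider the nodes $f\in E$ with $a_f\in U$ and $b_f\in D$. Let $x'$ be the sum of their values $x_f$, and let $N'$ be the number of their sampled copies. These nodes cross $A$, and $x'\ge x_r(A)-2\kappa$. Moreover, $N'$ is a sum of independent $0/1$ variables with mean $Cx'$. If $x'\ge\kappa$, the Chernoff bound gives
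\[
\Pr[N'<Cx'/2]\le\exp(-C\kappa/8)\le\exp(-c_0\lambda k_r/8).
\]
For large $c_0$, the probability that this happens for some pair is at most $2^{-4\lambda}\le1/(L\lambda)$. If it happens for no pair, then every $A$ satisfies $x_r(A)<3\kappa$ or $\theta N_r(A)\ge4x'\ge4x_r(A)-8\kappa$, and so $Z_r\le12\kappa$. Thus $\Ex Z_r\le12\kappa+4\rho_r/(L\lambda)\le16\kappa$, as claimed.

We now sum over the rows. By (S1), every node $f$ of the layer has $2^{j-1}\le|S_f|\le2^{j+1}$. Together with~\eqref{eq:cross}, this gives $\sum_rx_r(A)\ge2^{j-1}|A|$ and $\sum_rN_r(A)\le2^{j+1}N(A)$. Therefore $2^{j+1}d_j\le\sum_rZ_r$. Finally, $\sum_rk_r\le\beta$ by Theorem~\ref{thm:known}, and $\sum_r\rho_r\le4\beta$ by~\eqref{eq:lp}. Since $L\ge8$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:insert}
From the sampled skeletons one can compute, in time polynomial in their total size and the size of $M$, a branching of $V$ of cost at most
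\[
\sum c(T)+\theta\sum p(T)+\sum_j2^{j+1}d_j ,
\]
where the first two sums range over the sampled copies.
\end{lemma}

\begin{proof}
For each layer $j$ we form a bipartite graph. Every set $v$ of the layer gives a left vertex $v^+$ and a right vertex $v^-$, both with label $v$ and weight $1$. Every sampled node $f$ of the layer gives a left vertex $f^+$ with label $a_f$ and a right vertex $f^-$ with label $b_f$, both of weight $\theta$. A left vertex is adjacent to a right vertex if its label contains the label of the latter, except that $v^+$ and $v^-$ are not adjacent. Both sides have the same total weight $\omega$.

Let $I$ be an independent set. The sets $v$ with $v^+,v^-\in I$ form an antichain $A$. The set $I$ contains at most one of $f^+,f^-$, and contains neither if $f$ crosses $A$. So its weight is at most $\omega+|A|-\theta N(A)\le\omega+d_j$. Every vertex cover therefore has weight at least $\omega-d_j$. By max-flow min-cut, there is a fractional matching of value at least $\omega-d_j$ with the weights as capacities. Adding $1-\theta$ on each edge $f^+f^-$ gives a fractional matching with unit capacities that leaves at most $d_j$ of the right side unmatched.

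Charge a matching $p_f$ for every edge $f^+f^-$ that it does not use, and $2^{j+1}$ for every unmatched right vertex. The bipartite matching polytope is integral, so a minimum-cost matching computation yields a matching of charge at most $\theta\sum_fp_f+2^{j+1}d_j$.

Start with the labelled forest formed by the sampled skeletons. \emph{Open} each node $f$ whose edge $f^+f^-$ is unused, as follows. Insert a node $f^-$ with label $b_f$ as the only child of $f$, move the lower children of $f$ to $f^-$, and cut the side children. This increases the cost by at most $p_f$. Next, for each opened $f$, remove the arc between $f$ and $f^-$ and let $f$ play the role of $f^+$. Add a node for every $v\in V$, which plays the roles of $v^+$ and $v^-$. For each matching edge not of the form $f^+f^-$, make its right end a child of its left end.

Within a layer, the opened nodes $f$ and the new nodes $v$ now have at most one child each. Their total cost is $\sum_{f\text{ opened}}(|a_f|-|b_f|)$ plus the total size of the labels of the unmatched right vertices. The first term is what they cost after opening. So the total increase in cost is at most the total charge.

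No cycle arises. An arc can join equal labels only if it leads down from an opened node $f$ to a node $v$ or $g^-$, or from a node $v$ to a node $g^-$. Hence any three consecutive arcs include a proper inclusion. We have obtained a labelled forest in which all of $V$ occurs, and Lemma~\ref{lem:forest} applies.
\end{proof}

We now return to arbitrary families $V$.

\begin{theorem}\label{thm:alg}
For every integer $\lambda\ge2$, MUB on instances of width $k$ has a randomized algorithm with approximation ratio $O(\lambda^2+(\log k)/\lambda)$ and running time $m^{O(1)}n^{2^{O(\lambda^3)}}$. The implied constants are absolute.
\end{theorem}

\begin{proof}
For a family within $L$ consecutive layers, \eqref{eq:lp} and Lemmas~\ref{lem:deficiency} and~\ref{lem:insert} give expected cost at most
\[
4C\beta+4\theta C\lambda^2\beta+24L\beta/\lambda=O(\lambda^2)\beta .
\]
In general, let $s\le\beta$ be the largest size of a set. Partition the sets of size at most $s/k$ into at most $k$ chains, at total cost at most $s$. The other sets occupy at most $\log k+2$ consecutive layers. Split them into $O(1+(\log k)/L)$ families of at most $L$ consecutive layers, and solve these separately. By Lemma~\ref{lem:forest}, each has optimum at most $\beta$.
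\end{proof}

\begin{corollary}\label{cor:alg}
For every fixed $\eps>0$, MUB has a randomized polynomial-time algorithm with ratio $1+\eps\log k$. It also has a randomized algorithm with ratio $O(\log n/(\log\log n)^{1/3})$ and running time $m^{O(1)}n^{O(\log n)}$.
\end{corollary}

\begin{proof}
For the first assertion, take $\lambda$ to be a large multiple of $1/\eps$. The ratio is then at most $\eps\log k$ unless $k$ is bounded in terms of $\eps$. In that case use the exact algorithm of Theorem~\ref{thm:known}. For the second assertion, take $\lambda$ to be a small multiple of $(\log\log n)^{1/3}$.
\end{proof}

\section{Near-logarithmic hardness}\label{sec:hard}

The product in Section~\ref{sec:height} gains an additive constant in the gap with each factor, but multiplies the number of columns by the size of the gadget. We now use smaller gadgets, and let the sets gradually forget the older factors.

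A \emph{gap instance} has $s$ variables over a fixed alphabet. Each constraint involves at most two variables, and each variable occurs in at most $\Delta$ constraints. Either the instance is satisfiable, or every assignment violates at least $\eta s$ constraints. For a suitable alphabet and absolute constants $\Delta$ and $\eta>0$, a \textsc{3Sat} instance of size $N$ reduces in polynomial time to a gap instance with $s\le N(\log N)^{O(1)}$~\cite{Dinur,BSS}.

\subsection{Tiling with words}

A word $f\in\Z_K^t$ \emph{hits} the points $(i,f(i))$ of $[t]\times\Z_K$. For a multiset $\mathcal M$ of words, let $\dev(\mathcal M)$ be the average, over all $Kt$ points, of the absolute difference between $1$ and the number of words of $\mathcal M$ that hit the point. Adding the same word to all members of $\mathcal M$ does not change $\dev(\mathcal M)$.

\begin{lemma}\label{lem:words}
There is a constant $\delta\in(0,1]$ with the following property. Given a gap instance and an integer $1\le\kappa\le s$, one can compute in time $(s2^t)^{O(1)}$ a list $\mathcal L\subseteq\Z_K^t$, where $K=2\kappa$ and $t=O(s/\kappa)$ is a power of two, such that:
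\begin{itemize}
\item if the instance is satisfiable, some $K$ words of $\mathcal L$ hit every point exactly once;
\item otherwise, every multiset $\mathcal M$ of words of $\mathcal L$ has $\dev(\mathcal M)\ge\delta\max\{1,|\mathcal M|/K\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Form a bipartite multigraph on the variables and the constraints. Each occurrence of a variable gives a constant number of parallel edges, which carry the bits of its value. A \emph{pattern} at a vertex assigns bits to its edges. The patterns allowed at a variable encode the same value in all occurrences. Those allowed at a constraint encode satisfying values.

Split the variables evenly into $\kappa$ groups, do the same for the constraints, and identify the groups with $\Z_K$. Choose a power of two $t=O(s/\kappa)$ such that every group has at most $t/2$ vertices and at most $t/2$ incident edges. Color the edges greedily with colors from $[t]$ so that the edges at each group have distinct colors.

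Each choice of allowed patterns for all vertices of a group $\gamma$ gives a word $f$ of $\mathcal L$. If $\gamma$ has an edge of color $i$ that carries bit $1$, then $f(i)$ is the group at the other end of that edge. Otherwise $f(i)=\gamma$. A satisfying assignment gives one word for each group. In each position, the letters of these words permute the groups by disjoint transpositions, so every point is hit once.

Now let the instance be unsatisfiable, and attribute each word of $\mathcal M$ to a group that produces it. Call a group \emph{bad} if it does not have exactly one word. If $\gamma$ has no edge of color $i$, then $(i,\gamma)$ is hit precisely by the words of $\gamma$. So a bad group contributes at least $t/2$ to $Kt\dev(\mathcal M)$, which is at least its number of vertices. The other groups determine patterns at their vertices. An edge whose two ends disagree yields a further point that is hit twice.

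Extend the values of the variables in the good groups to an assignment. Every violated constraint lies in a bad group, or has a variable in a bad group, or has a disagreeing edge. Hence $Kt\dev(\mathcal M)\ge\eta s/\Delta$. As $Kt=O(s)$, the deviation is at least a positive constant. It is also at least $|\mathcal M|/K-1$, and the lemma follows.
\end{proof}

\subsection{The reduction}

The instance is built in $h$ steps, each of which asks for a tiling with words. Steps are arranged in \emph{tracks}. A step partly erases the earlier steps of its own track, which keeps the instance small. Any two steps of a track are separated by a step of a higher level, which prevents a branching from exploiting this erasure.

\begin{theorem}\label{thm:hard}
Fix $i\ge1$. Given a gap instance with $s$ variables and an integer $Q$ with $\max\{2,\log^{(i)}s\}\le Q\le s$, put $h=\lfloor s/Q\rfloor$. In time $2^{O(h\log Q)}$ one can compute a number $W$ and a matrix with $n=2^{\Theta(h\log Q)}$ columns such that $\beta\le W$ if the instance is satisfiable, and $\beta=\Omega(hW)$ otherwise. The implied constants depend only on $i$.
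\end{theorem}

\begin{proof}
\textbf{Steps and tracks.} Let $T_0=1$ and $T_{\ell+1}=T_\ell Q^{T_\ell}$. The \emph{level} of a step $j\in[h]$ is the largest $\ell$ such that $T_\ell$ divides $j$. Since $T_1=Q$ and $T_{\ell+1}\ge2^{T_\ell}$, we have $T_{i+1}\ge s>h$, so all levels are at most $i$. Two steps of level $\ell$ belong to the same \emph{track} if they are congruent modulo $T_{\ell+1}$. Between any two steps of one track there is a step of a higher level.

The number $b_\ell$ of tracks of level $\ell$ is at most $\min\{Q^{T_\ell},h/T_\ell\}$. The steps of level $\ell$ use the list from Lemma~\ref{lem:words} with $\kappa=\min\{s,Qb_\ell^2\}$. We write $\mathcal L_j,K_j,t_j$ for the list and parameters of a step $j$, and $K_\theta,t_\theta$ for the parameters of a track $\theta$. Put
\[
\Gamma=\prod_{j\in[h]}2K_j\cdot\prod_\theta K_\theta^{2t_\theta}.
\]
At level $\ell$ we have $\log K=O(\log(Qb_\ell))=O(T_\ell\log Q)$, and there are at most $h/T_\ell$ steps. Moreover, $b_\ell\,t\log K=O(h\log Q)$. This follows from $t=O(h/b_\ell^2)$ if $\kappa=Qb_\ell^2$, and from $t=O(1)$ if $\kappa=s$. Hence $\Gamma=2^{O(h\log Q)}$.

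\medskip\noindent
\textbf{Cells.} A point of $\Omega$ consists of a bit $x_j$ and a letter $y_j\in\Z_{K_j}$ for every step $j$, and of $\log t_\theta$ extra bits for every track $\theta$. Thus $|\Omega|\le\Gamma$. The \emph{tape} of a track lists the bits $x_j$ of its steps in increasing order of $j$, followed by its extra bits. The \emph{address} $\alpha_j$ consists of the $\log t_j$ bits that follow $x_j$ on its tape, read as an element of $[t_j]$.

A \emph{cell of depth} $d\in\{0,\dots,h\}$ is a set of the form
\[
\{\,x_j=\xi_j\text{ and }y_j=f_j(\alpha_j)\text{ for all }j\le d\,\}\subseteq\Omega,
\]
for arbitrary bits $\xi_j$ and words $f_j\in\Z_{K_j}^{t_j}$. Its measure is $\mu_d=\prod_{j\le d}(2K_j)^{-1}$.

Suppose that the track of $j$ has $c$ steps in $(j,d]$. Then the first $\min\{c,\log t_j\}$ bits of $\alpha_j$ are fixed in the cell, and only $\max\{1,t_j/2^c\}$ letters of $f_j$ matter. The cells correspond bijectively to the choices of the bits $\xi_j$ and of the letters that matter. In a track $\theta$, the number of such letters is at most $2t_\theta$ plus its number of steps. So the number $\Gamma_d$ of cells of depth $d$ divides $\Gamma$. Also, uniformly random bits and words define a uniformly random cell.

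\medskip\noindent
\textbf{The poset.} A \emph{shift} $z$ assigns a word $z_\theta\in\Z_{K_\theta}^{t_\theta}$ to every track $\theta$. Let $Z\le\Gamma$ be the number of shifts. For every cell $S$ of depth $d$ and every shift $z$, the poset $P$ has $\Gamma/(\Gamma_d\mu_d)$ elements of depth $d$ and \emph{type} $(S,z)$, each with set $S$. Every depth has total measure $w=\Gamma Z$, and depth $d$ has $w/\mu_d$ elements. Since $K_j\ge Q$, we get $Q^h\le|P|\le(h+1)\Gamma^3$.

Let $\theta$ be the track of step $d$. An element of depth $d$ and type $(S',z')$ is placed below an element of depth $d-1$ and type $(S,z)$ if $z'$ agrees with $z$ outside $\theta$ and
\begin{equation}\label{eq:child}
S'=S\cap\{\,x_d=\xi,\ y_d=(f+z_\theta)(\alpha_d)\,\}\quad\text{for some bit $\xi$ and some }f\in\mathcal L_d .
\end{equation}
The order on $P$ is the transitive closure of these relations.

\medskip\noindent
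\textbf{Satisfiable instances.} Fix $K_d$ words of $\mathcal L_d$ that hit every point once. Each element of depth $d-1$ and type $(S,z)$ makes $2K_d$ \emph{requests}, one for each bit $\xi$ and each of these words $f$. A request asks for a child whose cell is given by~\eqref{eq:child} and whose shift agrees with $z$ outside $\theta$. The requested cells partition $S$.

For a uniformly random request, the cell $S$, the part of $z$ outside $\theta$, the bit $\xi$ and the word $f+z_\theta$ are independent and uniform. Hence every combination of a cell of depth $d$ and a shift outside $\theta$ is requested equally often. There are $2K_dw/\mu_{d-1}=w/\mu_d$ requests, as many as elements of depth $d$. So the requests can be met bijectively. In the resulting branching only the elements of depth $h$ have positive cost, and the total cost is $w$.

\medskip\noindent
\textbf{Unsatisfiable instances.} Take any branching $B$ and an element $p$ of depth $d<h$ and type $(S,z)$. The \emph{zone} of a child of depth $d'$ is the highest level of a step in $(d,d']$. Let $c_\ell\mu(p)$ be the total measure of the children of zone $\ell$. Let $D_\ell$ be the average, over the points of $S$, of the absolute difference between $1$ and the number of children of zone at most $\ell$ that contain the point. In particular $D_{-1}=1$. We claim that
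\begin{equation}\label{eq:zone}
D_\ell\ge\delta c_\ell\qquad(0\le\ell\le i).
\end{equation}

We may assume that $p$ has a child of zone $\ell$. Let $j$ be the first step of level $\ell$ after $d$, and let $\theta$ be its track. On $S$, the coordinates $x_{j'},y_{j'}$ with $j'\le d$ are determined by the remaining coordinates, which are independent and uniform. Fix all the remaining coordinates except $y_j$ and the bits of $\alpha_j$. This defines a \emph{fibre} of $S$, which is a copy of $[t_j]\times\Z_{K_j}$.

A child of zone less than $\ell$ is cut out of $S$ by conditions on other tracks. It therefore contains the fibre or avoids it. For a child of zone $\ell$ and depth $d'$, the step $j$ is the only step of $\theta$ in $(d,d']$, since a second one would be preceded by a step of a higher level. In particular, along a chain of relations from $p$ to the child, the shift of $\theta$ is still $z_\theta$ at step $j$. So the child either avoids the fibre or meets it in the points hit by $f+z_\theta$, for some $f\in\mathcal L_j$.

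Let $\mathcal M$ be the multiset of these words $f$. The children of zone $\ell$ have total relative measure $|\mathcal M|/K_j$ on the fibre. If a child of a lower zone contains the fibre, the average in the definition of $D_\ell$, taken over the fibre, is at least $|\mathcal M|/K_j$. Otherwise it equals $\dev(\mathcal M)\ge\delta|\mathcal M|/K_j$. Averaging over the fibres proves~\eqref{eq:zone}.

By the triangle inequality, $D_{\ell-1}\le D_\ell+c_\ell\le(1+1/\delta)D_\ell$. Hence $D_i\ge\gamma$, where $\gamma=(1+1/\delta)^{-(i+1)}$. On the other hand, the identity $|a-1|=a-1+2\cdot[a=0]$ for integers $a\ge0$ gives
\[
D_i\,\mu(p)=2\cdot(\text{cost of }p)+\sum_{u\text{ child of }p}\mu(u)-\mu(p).
\]
This also holds at depth $h$, where there are no children and $D_i=1$. Sum over all $p\in P$. Every element is a child at most once, so $2\cost(B)\ge\gamma hw$.

The theorem now follows from Lemma~\ref{lem:realize}, with $W=2w\Lambda$.
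\end{proof}

The gap in Theorem~\ref{thm:hard} is $\Omega(\log n/\log Q)$. Different choices of $Q$ give different lower bounds.

\begin{corollary}\label{cor:hard}
\leavevmode
\begin{enumerate}
\item[(a)] If MUB can be approximated within $o(\log n/\log\log n)$ in quasi-polynomial time, then $\mathsf{NP}\subseteq\bigcap_{\eps>0}\mathsf{DTIME}(2^{N^\eps})$.
\item[(b)] If MUB can be approximated within $o(\log n/\log\log\log n)$ in polynomial time, then \textsc{3Sat} instances of size $N$ can be solved in time $2^{O(N/\log^AN)}$ for every constant $A$.
\end{enumerate}
Randomized approximation algorithms give the same conclusions for bounded-error randomized time.
\end{corollary}

\begin{proof}
For (a), fix a small $\eps>0$ and take $Q=\lceil s^{1-\eps}\rceil$. Then $\log n=\Theta(s^\eps\log s)$, and the gap is $\Omega(\log n/\log\log n)$. So gap instances are decided in time $\exp(O(s^\eps\log s)^c)$, where $c$ depends only on the approximation algorithm. Since $\eps$ is arbitrary and gap instances are \textsf{NP}-hard, the conclusion follows.

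For (b), take $Q=\lceil\log^{A'}s\rceil$ for a large constant $A'$. Then $\log Q=\Theta(\log\log\log n)$, so gap instances are decided in time $2^{O(s\log\log s/\log^{A'}s)}$. It remains to substitute $s\le N(\log N)^{O(1)}$. The randomized versions follow from Markov's inequality.
\end{proof}

In the same way, taking $Q=\lceil\log^{(i)}s\rceil$ shows that a polynomial-time ratio $o(\log n/\log^{(i+2)}n)$ would decide gap instances in time $2^{O(s\log^{(i+1)}s/\log^{(i)}s)}$.

\section{Conclusion}\label{sec:conclusion}

We have shown that MUB has no constant-factor approximation unless $\mathsf P=\mathsf{NP}$, and have found its exact approximation threshold for every fixed height. Unless \textsf{NP} has randomized subexponential algorithms, we have also determined its approximability on general instances up to a factor $O(\log\log n)$. The following questions remain.

\begin{enumerate}
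\item[i)] In quasi-polynomial time, the factor that can be saved from $\log n$ lies between $\Omega((\log\log n)^{1/3})$ and $O(\log\log n)$. What is its exact order? Can an unbounded factor be saved in polynomial time?
\item[ii)] What is the largest ratio for which approximation is \textsf{NP}-hard? Theorem~\ref{thm:alg}, with $\lambda$ a small multiple of $(\log n)^{1/3}$, gives ratio $O((\log n)^{2/3})$ in time $m^{O(1)}2^{n^\eps}$ for every fixed $\eps>0$. So the bound in Corollary~\ref{cor:hard}(a) is unlikely to follow from a polynomial-time reduction.
\item[iii)] The algorithm of Section~\ref{sec:alg} is randomized, and its running time is far from practical. Is there a deterministic or a combinatorial algorithm with the same guarantee?
\end{enumerate}

\end{document}
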